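\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title{Optimal thermodynamic bounds on the noise of stochastic excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The steady state noise of a current can be decomposed into the variance of the current per stochastic excursion, the variance of the duration, and their covariance. This identity does not say which values the three terms can take.
We determine the limits that thermodynamics places on them, at all orders in the fluctuations and for any partition of the state space into regions $A$ and $B$.
Our main result is a lower bound on the joint generating function of a current, the dynamical activities and the durations, in terms of the mean entropy production and activity in $A$, in $B$ and on their boundary. For every nonzero counting field of the current, a network with at most six states attains it.
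When $A$ is a single state and the durations are at least as variable as an exponential, we obtain a necessary and sufficient condition for three given noise terms to be realizable at a given cost.
The bound also contains the optimal uncertainty relation for one excursion, in which high precision costs about twice what the fluctuation theorem demands.
Applied to the three-qubit absorption refrigerator, it gives a floor on the fraction of failed excursions that is independent of all couplings.
\end{abstract}

\maketitle

{\bf \emph{Introduction}}---Small machines tend to work in episodes. An enzyme binds its substrate and later releases it, and a thermal machine leaves its ground state and later falls back. Fiusa, Harunari, Hegde and Landi call such an episode a \emph{stochastic excursion}: a piece of trajectory that leaves a region $A$, moves through the complement $B$, and stops upon its return~\cite{letter,companion}. Their main result concerns a region $A$ with one state. It splits the noise of full counting statistics (FCS)~\cite{landi} into three terms, which come from the counting observable, the duration and their correlation. They also derive a thermodynamic uncertainty relation (TUR) for excursions from a fluctuation theorem (FT). The framework has since been used for transport in quantum dots~\cite{dqd} and for thermodynamic inference~\cite{inference}.

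To see what is left open, imagine recording how far a motor travels, and for how long, each time it attaches to its track. The data give the three noise terms. Could they have come from a motor that dissipates only a few $k_B$ per attachment? Is fuel better spent on attaching and detaching, or while walking? The decomposition holds whatever the dissipation, so it cannot decide these questions.

Existing bounds give partial answers. The steady state TUR~\cite{barato,gingrich} and its refinements by activity~\cite{vo} or correlations~\cite{dechant} concern observables at a fixed time. Bounds deduced from the FT~\cite{hasegawa,timpanaro,salazar} apply to one excursion, but ignore that its entrance and exit are separate Markovian events. Fluctuations of durations were bounded in Refs.~\cite{skinner,pal}. Closest to our work, Pietzonka and Coghi~\cite{pietzonka} obtained saturable bounds for one count of events, or for the waiting times between events, together with large deviation bounds. We borrow their idea of treating the dissipation on selected transitions separately. Buschmann, Seifert and Maier~\cite{buschmann} extended it to the covariances of several currents, traffics and flows in a fixed time window, and also discussed saturation. These last bounds are of second order and do not resolve the times spent in $A$ and $B$.

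In this Letter we find the smallest possible joint generating function of a current, the activities and both durations at a given thermodynamic and kinetic cost. We then use it to characterize the noise decompositions that a Markov process can realize. The results and their meaning come first, and complete proofs follow in the End Matter.

{\bf \emph{Formalism}}---We work with an irreducible Markov jump process on finitely many states, with generator $\mathbb{W}$ and steady state $p^{\rm ss}$. A transition $e$ starts from the state $o(e)$, has rate $W_e>0$, and has a reverse $\bar e$. As in Refs.~\cite{letter,companion}, several transitions may link the same two states. The states are divided into nonempty regions $A$ and $B$. Each transition then lies inside $A$, inside $B$, or on the boundary $\partial$.

A \emph{cycle} begins just after a jump $B\to A$. It consists of a stay in $A$ of duration $\hat T_A$, followed by an excursion of duration $\hat T_B$. Averages $E$ refer to the stationary sequence of cycles, whose initial state has a distribution proportional to $W_{AB}|p_B^{\rm ss}\rangle$. Write $\hat T^{\rm cyc}=\hat T_A+\hat T_B$ and $\mu=E(\hat T^{\rm cyc})$, and let $\hat N_e$ count the jumps $e$ in one cycle. By ergodicity,
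\begin{equation}
\phi_e:=E(\hat N_e)=\mu W_e\,p^{\rm ss}_{o(e)},\qquad E(\hat T_X)=\mu p_X,
\end{equation}
where $p_X$ is the steady state probability of region $X$.

Successive cycles are correlated if $|A|>1$. We therefore use long-run covariances,
\begin{equation}
\cov_\infty(\hat Y,\hat Z)=\lim_{n\to\infty}\frac1n\cov\Big(\sum_{k=1}^n\hat Y_k,\sum_{k=1}^n\hat Z_k\Big),
\end{equation}
and the corresponding $\var_\infty$. For $|A|=1$ the cycles are independent and the subscript can be dropped.

{\bf \emph{Counting observables}}---A current is an observable $\hat Q=\sum_e\nu_e\hat N_e$ with $\nu_{\bar e}=-\nu_e$. Heat, work and entropy production are examples. We assume $E(\hat Q)\neq0$ and normalize
\begin{equation}
\hat q=\hat Q/E(\hat Q),\qquad \hat t_X=\hat T_X/E(\hat T_X).
\end{equation}
For $X\in\{A,\partial,B\}$, the dynamical activity $\hat{\mathcal A}_X$ counts the jumps of class $X$ in a cycle, and $\mathcal A_X$ is its mean. A cycle crosses the boundary twice, so $\mathcal A_\partial=2$. The mean entropy production of class $X$ is
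\begin{equation}
\Sigma_X=\sum_{\{e,\bar e\}\in X}(\phi_e-\phi_{\bar e})\ln\frac{\phi_e}{\phi_{\bar e}} .
\end{equation}
The total $\Sigma=\Sigma_A+\Sigma_\partial+\Sigma_B$ equals $\mu$ times the entropy production rate. It is positive because $E(\hat Q)\ne0$.

These costs define a \emph{bias} $\eta_X\in[0,1)$ through
\begin{equation}\label{bias}
\Sigma_X=2\mathcal A_X\,\eta_X\artanh\eta_X ,
\end{equation}
with $\eta_X=0$ if $\mathcal A_X=0$. A step of size $\pm1/(\mathcal A_X\eta_X)$, taken with probabilities $(1\pm\eta_X)/2$, has the generating function
\begin{equation}
G_X(\xi)=\cosh\frac{\xi}{\mathcal A_X\eta_X}+\eta_X\sinh\frac{\xi}{\mathcal A_X\eta_X}.
\end{equation}

{\bf \emph{Excursion statistics}}---The joint fluctuations are encoded in
\begin{equation}
\begin{aligned}
\Lambda&=\lim_{n\to\infty}\frac1n\ln E\Big(e^{\sum_{k=1}^n\hat Z_k}\Big),\\
\hat Z&=\xi\hat q+\sum_{X=A,B}\big(\lambda_X\hat t_X+\zeta_X\hat{\mathcal A}_X\big),
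\end{aligned}
\end{equation}
where $\xi,\lambda_X,\zeta_X$ are real counting fields and $\Lambda$ may be $+\infty$. For $|A|=1$, this is simply $\ln E(e^{\hat Z})$.

Our main result is that every network, partition and current satisfies, for all counting fields,
\begin{multline}\label{main}
\Lambda\ \ge\ \Lambda_*:=\min_{\xi_A+\xi_\partial+\xi_B=\xi}\Big\{2\ln G_\partial(\xi_\partial)\\
-\sum_{X=A,B}\ln\Big[1-\lambda_X-\mathcal A_X\big(e^{\zeta_X}G_X(\xi_X)-1\big)\Big]\Big\}.
\end{multline}
Here $-\ln$ of a nonpositive number is $+\infty$. For a class with $\eta_X=0$ one sets $\xi_X=0$ and $G_X=1$. Moreover, \emph{for any prescribed $\Sigma_X$, $\mathcal A_X$, $E(\hat T_X)$ and any counting fields with $\xi\neq0$, some network and current attain equality.} No better bound can be written in terms of these averages.

The optimal \emph{reference network} has three parts:

(i) Each region $X$ is a ring of three states, with clockwise and anticlockwise rates $\mathcal A_X(1\pm\eta_X)/[2E(\hat T_X)]$. It is a single state if $\mathcal A_X=0$.

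(ii) Two boundary transitions, labeled $\pm$, lead from each state of a region $X$ to each state of the other region $Y$. Their rates are $(1\pm\eta_\partial)/[2|Y|E(\hat T_X)]$. The reverse of a $+$ transition is a $-$ transition.

(iii) The $\pm$ jumps of class $X$ carry the weights $\pm w_X/(\mathcal A_X\eta_X)$, where $w_A+w_\partial+w_B=1$. A class with $\eta_X=0$ has $w_X=0$ and zero weights.

Thus $w_X$ is the share of the mean current carried by class $X$. Equality holds for $w_X=\xi_X/\xi$, with $\xi_X$ the minimizer in Eq.~\eqref{main}.

Two variants are useful. First, if the activities are unknown, set $\zeta_X=0$ and replace
\begin{equation}\label{noact}
\mathcal A_X\big(G_X(\xi_X)-1\big)\ \longrightarrow\ \xi_X+\xi_X^2/\Sigma_X
\end{equation}
for $X=A,B$, the right side being zero if $\Sigma_X=0$. The bound remains valid, and it is approached as $\mathcal A_X\to\infty$. Second, Eq.~\eqref{main} without its $X=A$ term holds for a \emph{single excursion}, whatever the size of $A$. In that case $\hat Q$ counts only the jumps of the excursion. To see this, merge $A$ into one state, discard its inner transitions, and give each transition leaving it a rate proportional to $\phi_e$. The law of an excursion is unchanged, and so are $\Sigma_\partial$, $\Sigma_B$ and $\mathcal A_B$.

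At second order, the costs enter through
\begin{equation}
K=\frac{2\eta_\partial^2}{1-\eta_\partial^2},\quad S_X=\mathcal A_X\eta_X^2\le\frac{\Sigma_X}2,\quad\kappa_X=\frac{S_X}{1+S_X},
\end{equation}
with $X=A,B$. For all real $v_A$ and $v_B$, Eq.~\eqref{main} gives
\begin{multline}\label{second}
\var_\infty(\hat q-v_A\hat t_A-v_B\hat t_B)\\
\ge\frac{(1-\kappa_Av_A-\kappa_Bv_B)^2}{K+\kappa_A+\kappa_B}+\sum_{X=A,B}(1-\kappa_X)v_X^2 ,
\end{multline}
and a reference network attains equality. Suppose the activities are unknown and the two durations enter only through their sum. Then Eq.~\eqref{second} reduces to the quadratic form behind the current--traffic bound of Ref.~\cite{buschmann} [Eq.~(46) there], translated from a fixed time to a fixed number of cycles. Equation~\eqref{main} adds the separate durations and all higher orders.

Setting $v_X=0$ yields a TUR for one excursion. Define $h(\Sigma)=2\sinh^2y$, where $y\ge0$ solves $4y\tanh y=\Sigma$. Then $K=h(\Sigma_\partial)$ and
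\begin{equation}\label{tur}
\frac{E(\hat Q)^2}{\var(\hat Q)}\le h(\Sigma_\partial)+\frac{\Sigma_B}{2+\Sigma_B}\le h(\Sigma).
\end{equation}
The last step holds because $h'=\cosh^2y/(1+2y/\sinh2y)$ increases from $1/2$. The two-state reference network attains $h(\Sigma)$. For $|A|=1$, Eq.~\eqref{tur} can also be extracted from the quadratic form just mentioned, although we have not seen it stated.

For $|A|=1$, Ref.~\cite{letter} bounds the same ratio by $(e^\Sigma-1)/2$. The best bound that follows from the FT alone is $h(2\Sigma)/2$~\cite{timpanaro}, which exceeds $h(\Sigma)$ because $h$ is strictly convex and $h(0)=0$. At large $\Sigma$, the least relative variance is $2e^{-\Sigma/2}$, whereas the FT would allow $4e^{-\Sigma}$. Equation~\eqref{tur} also tells us where to spend the fuel. Dissipation inside $B$, however large, adds less than one unit of precision. A precise excursion has to be paid for at its entrance and exit.

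{\bf \emph{Connection with steady state FCS}}---Let $\hat{\mathcal Q}(t)$ be the current accumulated in $[0,t]$, with mean rate $J$ and noise $D=\lim_{t\to\infty}\var[\hat{\mathcal Q}(t)]/t$. Let $\chi(\xi)=\lim_{t\to\infty}t^{-1}\ln E\big(e^{\xi\hat{\mathcal Q}(t)/E(\hat Q)}\big)$. For any partition,
\begin{equation}\label{inverse}
\Lambda=0\quad\text{at}\quad\lambda_X=-\chi(\xi)E(\hat T_X),\quad\zeta_X=0.
\end{equation}
This is an instance of the familiar inversion between counts and times~\cite{glynn,horowitz}. Its first order gives $J=E(\hat Q)/\mu$, and its second order gives
\begin{multline}\label{decomp}
D=\frac{\var_\infty(\hat Q)}{\mu}+\frac{E(\hat Q)^2}{\mu^3}\var_\infty(\hat T^{\rm cyc})\\
-\frac{2E(\hat Q)}{\mu^2}\cov_\infty(\hat Q,\hat T^{\rm cyc}).
\end{multline}
We call these terms $D_1$, $D_2$ and $D_3$, sign included. For $|A|=1$ they are the three terms of Ref.~\cite{letter}.

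Equation~\eqref{main} now constrains the whole of FCS. Since $\Lambda_*$ increases with $\lambda_X$, the requirement $\Lambda_*\le0$ at the point~\eqref{inverse} bounds $\chi(\xi)$ from below. At second order, for every real $v$,
\begin{equation}
D_1+v^2D_2+vD_3=J^2\mu\,\var_\infty\!\big(\hat q-vp_A\hat t_A-vp_B\hat t_B\big).
\end{equation}
Equation~\eqref{second} gives the exact minimum of each such combination. The choice $v=0$ isolates the first term, and $v=1$ gives the total noise. As this minimum is attained by a Markov network, it is at least as strong as the steady state TUR and its kinetic refinement~\cite{barato,gingrich,vo}.

We can go further in the setting of Ref.~\cite{letter}, $|A|=1$. Let $C$ be the covariance matrix of $(\hat q,\hat t_B)$. The residence time in $A$ is exponential and independent of the excursion, so
\begin{equation}\label{terms}
\frac{(D_1,D_2,D_3)}{J^2\mu}=\big(C_{qq},\ p_A^2+p_B^2C_{tt},\ -2p_BC_{qt}\big).
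\end{equation}
The escape rate from $A$ tunes $p_A$ without affecting $C$ or the costs per cycle. With $H=K+\kappa_B$, Eq.~\eqref{second} becomes the matrix inequality
\begin{equation}\label{region}
\begin{pmatrix}C_{qq}&C_{qt}\\C_{qt}&C_{tt}\end{pmatrix}\succeq\frac1H\begin{pmatrix}1&\kappa_B\\\kappa_B&H-\kappa_BK\end{pmatrix}.
\end{equation}
It places floors under $D_1$ and $D_2$ and confines $D_3$ to a window. When $D_1$ sits on its floor, the window closes on $D_3=-2J^2\mu p_B\kappa_B/H$.

Our second result is the converse. \emph{Prescribe $\Sigma_\partial$, $\Sigma_B$, $\mathcal A_B$ and a symmetric matrix $C$ with $C_{tt}\ge1$. These values are realized to arbitrary accuracy by networks with $|A|=1$ if and only if Eq.~\eqref{region} holds.} The condition $C_{tt}\ge1$ means that the duration is at least as variable as an exponential. In this regime, Eqs.~\eqref{terms} and~\eqref{region} describe exactly the closure of the set of possible noise decompositions. No further universal inequality can relate the three terms to these costs.

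{\bf \emph{Application: Absorption refrigerator}}---We return to the five-level model of the three-qubit refrigerator in Ref.~\cite{letter}. The qubits are coupled to cold, hot and work reservoirs with occupations $n_c$, $n_h$ and $n_w$, and $A=\{|000\rangle\}$. Region $B$ is a star, in which $|101\rangle$ is linked to $|001\rangle$, $|010\rangle$ and $|100\rangle$. The cold current $\hat J_c$ of an excursion is $+1$ (success), $0$ (fail) or $-1$ (disaster). The entropy produced is $\mathcal F\hat J_c$, with
\begin{equation}
\mathcal F=\ln\frac{n_c\,n_w\,(n_h+1)}{(n_c+1)(n_w+1)\,n_h}.
\end{equation}
We consider the cooling regime $\mathcal F>0$ and write $j=E(\hat J_c)$. The FT states $P_{+}/P_{-}=e^{\mathcal F}$, so $P_0=1-j\coth(\mathcal F/2)$. It does not prevent $P_0$ from vanishing.

The tails of Eq.~\eqref{main} do. Take $\lambda_X=\zeta_X=0$ and $\xi\to\infty$. Since $\hat J_c\le1$, we have $\Lambda\le\xi/j$. In $\Lambda_*$, the field $\xi_B$ is confined to a bounded interval on which its term is bounded below, so $\Lambda_*/\xi\to1/\eta_\partial$. Hence $j\le\eta_\partial$, and Eq.~\eqref{bias} gives
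\begin{equation}
4j\artanh j\le\Sigma_\partial\le\Sigma=\mathcal Fj .
\end{equation}
It follows that $j\le\tanh(\mathcal F/4)$, and therefore
\begin{equation}
P_0\ge\tfrac12\sech^2(\mathcal F/4),\qquad P_+\le\big(1+e^{-\mathcal F/2}\big)^{-2}.
\end{equation}
For the occupations $n_c=0.1$, $n_w=0.5$ and $n_h=0.005$ used in Ref.~\cite{letter}, $e^{\mathcal F}=201/33$. At least $41\%$ of the excursions must then fail, for any reservoir couplings and any three-body interaction strength in this classical model.

{\bf \emph{Conclusions}}---We have found the least noisy excursions that a given entropy production and activity allow. The bound~\eqref{main} holds for any partition and at all orders, and it is attained by two biased rings joined by a biased gate. It turns the noise decomposition into a family of optimal inequalities. For $|A|=1$ and $C_{tt}\ge1$, these inequalities are also sufficient.

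Two cases are not settled here. We have proved attainability of Eq.~\eqref{main} only for $\xi\neq0$, so bounds that involve durations and activities alone may admit improvement. For clock-like durations, $C_{tt}<1$, Eq.~\eqref{region} remains necessary and each bound~\eqref{second} remains optimal, but we have not determined which matrices $C$ are realizable.

\section*{End Matter}

{\bf \emph{Cycle kernel}}---Let $\zeta_e=\zeta_X$ for a transition inside region $X$, and $\zeta_e=0$ on the boundary. Tilt $\mathbb W$ by multiplying each off-diagonal rate $W_e$ by $\exp[\xi\nu_e/E(\hat Q)+\zeta_e]$ and adding $\lambda_X/E(\hat T_X)$ to the diagonal in region $X$. If a diagonal block of the tilted matrix has a nonnegative dominant eigenvalue, then $\Lambda=+\infty$. Otherwise, one cycle acts on the initial distribution through
\begin{equation}
\mathbb K=\tilde W_{AB}(-\tilde{\mathbb W}_B)^{-1}\tilde W_{BA}(-\tilde{\mathbb W}_A)^{-1}.
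\end{equation}
Restrict $\mathbb K$ to the states of $A$ that have a boundary transition. It is irreducible, and its diagonal is positive because a jump can be undone at once. Thus $\Lambda$ is the logarithm of its Perron root. It is analytic near zero fields, where its Hessian consists of the long-run covariances.

The function $\chi$ is the dominant eigenvalue of the tilted generator at $\lambda_X=\zeta_X=0$. It has a positive eigenvector $(r_A,r_B)$ and exceeds the dominant eigenvalues of both diagonal blocks. At $\lambda_X=-\chi E(\hat T_X)$, the eigenvalue equation reads $-\tilde{\mathbb W}_Ar_A=\tilde W_{AB}r_B$ and $-\tilde{\mathbb W}_Br_B=\tilde W_{BA}r_A$. So $\mathbb K$ fixes the positive vector $\tilde W_{AB}r_B$, which proves Eq.~\eqref{inverse}. Expanding to order $\xi^2$ gives $D=J^2\mu\var_\infty(\hat q-\hat T^{\rm cyc}/\mu)$, which is Eq.~\eqref{decomp}.

{\bf \emph{A concavity lemma}}---Let $\ell(x|x')=x\ln(x/x')-x+x'$. For $\alpha\in\mathbb R$, $c>0$ and $|\eta|<1$, define
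\begin{equation}\label{edge}
\mathcal E=\min_{r>|\alpha\eta|}\ \sum_\pm\ell\big(r\pm\alpha\eta\,\big|\,c(1\pm\eta)\big).
\end{equation}
The minimizer is
\begin{equation}\label{r}
r(c,\eta)=\sqrt{\alpha^2\eta^2+c^2(1-\eta^2)}.
\end{equation}
As a partial minimum of a convex function, $\mathcal E$ is jointly convex in $(\alpha,c)$. It is even in $\eta$, so we write it as $\mathcal E(s;\alpha,c)$ with $s=\eta\artanh\eta$.

We claim that $\mathcal E$ is concave in $s$, and that
\begin{equation}\label{tangent}
\mathcal E(s;\alpha,c)\le s\,(\alpha-c)^2/c .
\end{equation}
Equation~\eqref{tangent} is the parabolic bound of Ref.~\cite{gingrich}, and a closely related concavity in the affinity appears in Ref.~\cite{affinity}. We prove both claims directly.

Put $|\eta|=\tanh y$, $\beta=\alpha/c$ and $\sinh z=\beta\sinh y$. Then $r\pm\alpha|\eta|=c\,e^{\pm z}/\cosh y$ and $1\pm|\eta|=e^{\pm y}/\cosh y$, so
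\begin{equation}
\mathcal E=2c\Big[\beta(z-y)\tanh y+1-\frac{\cosh z}{\cosh y}\Big].
\end{equation}
The bracket is stationary in $z$, and $s=y\tanh y$. Therefore $d\mathcal E/ds=2c(U/V-\beta)$, where
\begin{equation}
U=\beta z+\sinh y\cosh z,\quad V=y+\sinh y\cosh y .
\end{equation}
Using $dz/dy=\beta\cosh y/\cosh z$, we find $V'=2\cosh^2y$ and
\begin{equation}
\frac{U'}{V'}=\frac12\Big(\omega+\frac{\beta^2}{\omega}\Big),\qquad\omega=\frac{\cosh z}{\cosh y}.
\end{equation}
Since $\omega^2=1+(\beta^2-1)\tanh^2y$, the variable $\omega$ moves monotonically from $1$ toward $|\beta|$ as $y$ grows. Hence $U'/V'$ is nonincreasing. Both $U$ and $V$ vanish at $y=0$, so $U/V$ is the running average of $U'/V'$ with weight $V'$, and it is nonincreasing too. This proves concavity. At $s=0$ we have $\mathcal E=0$ and slope $c(\beta-1)^2$, which proves Eq.~\eqref{tangent}.

For each pair $\{e,\bar e\}$, write $\phi_e=m_e(1+\eta_e)$, $\phi_{\bar e}=m_e(1-\eta_e)$ and $s_e=\eta_e\artanh\eta_e$. Summing over the pairs of class $X$ gives $\sum m_e=\mathcal A_X/2$ and $\sum m_es_e=\Sigma_X/4$. The weighted mean of $s_e$ is thus $s_X=\eta_X\artanh\eta_X$, and Jensen's inequality yields
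\begin{equation}\label{jensen}
\sum_{\{e,\bar e\}\in X}m_e\,\mathcal E(s_e;\alpha,c)\le\frac{\mathcal A_X}2\,\mathcal E(s_X;\alpha,c).
\end{equation}

{\bf \emph{Proof of the main bound}}---We use a change of measure in which all net currents are rescaled by one factor, as in Refs.~\cite{gingrich,pietzonka}. Fix $u_A,u_B>0$ and $\alpha$ with $|\alpha|\eta_\partial<1$. Let $u_e=u_X$ for a transition that starts in region $X$. Suppose that positive numbers $\phi'_e$ satisfy
\begin{equation}\label{constraints}
\phi'_e-\phi'_{\bar e}=\alpha(\phi_e-\phi_{\bar e}),\qquad\sum_{e:A\to B}\phi'_e=1 .
\end{equation}
Consider the auxiliary rates $W'_e=W_e\phi'_e/(u_e\phi_e)$. The flux $\phi'$ is conserved at every state, so the auxiliary steady state is proportional to $u_Xp^{\rm ss}_x$ for $x\in X$. By the second condition in Eq.~\eqref{constraints}, the auxiliary means per cycle are $\phi'_e$ for $\hat N_e$ and $u_X$ for $\hat t_X$. The mean of $\hat q$ is $\alpha$, by antisymmetry of the weights.

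Given the initial state, the log-likelihood ratio of a cycle is $\sum_e[\hat N_e\ln(W'_e/W_e)-(W'_e-W_e)\hat\theta_{o(e)}]$, where $\hat\theta_x$ is the time spent in $x$. Its auxiliary mean is $\sum_e\ell(\phi'_e|u_e\phi_e)$. The two initial distributions have the same finite support, so they add only a constant to the relative entropy of $n$ cycles. Jensen's inequality, followed by $n\to\infty$, gives
\begin{equation}\label{gibbs}
\Lambda\ge\xi\alpha+\sum_{X=A,B}\lambda_Xu_X-\sum_e\big[\ell(\phi'_e|u_e\phi_e)-\zeta_e\phi'_e\big].
\end{equation}
We choose $\phi'_e=m_e[r(c,\eta_e)+\alpha\eta_e]$, where $\eta_{\bar e}=-\eta_e$ and $c$ depends only on the class of $e$. These numbers are positive and meet the first condition in Eq.~\eqref{constraints}.

\emph{Inside a region.} Take $c=u_Xe^{\zeta_X}$. We have
\begin{equation}
\ell(x|u\phi)-\zeta x=\ell(x|ue^\zeta\phi)-u\phi(e^\zeta-1).
\end{equation}
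By Eq.~\eqref{jensen}, these transitions contribute at most
\begin{equation}\label{inside}
\frac{\mathcal A_X}2\mathcal E(s_X;\alpha,u_Xe^{\zeta_X})-\mathcal A_Xu_X(e^{\zeta_X}-1)
\end{equation}
to the last sum in Eq.~\eqref{gibbs}.

\emph{On the boundary.} Orient each pair from $A$ to $B$. Then $\sum m_e=1$ and $\sum m_e\eta_e=0$. Since $x\artanh x$ is convex and increasing on $[0,1)$, we also have $\sum m_e|\eta_e|\le\eta_\partial$. The sum $\sum m_er(c,\eta_e)$ therefore grows continuously from a value below $1$ at $c=0$ to infinity. Choose $c>0$ to make it equal to $1$. Then $\phi'$ sums to $1$ in each direction, and Eq.~\eqref{constraints} holds.

As $\phi$ also sums to $1$ in each direction, the transitions leaving region $X$ obey
\begin{equation}
\sum_e\ell(\phi'_e|u_X\phi_e)=\sum_e\ell(\phi'_e|c\phi_e)+\ell(1|u_X)-\ell(1|c).
\end{equation}
The boundary thus contributes
\begin{equation}
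\sum m_e\mathcal E(s_e;\alpha,c)-2\ell(1|c)+\ell(1|u_A)+\ell(1|u_B).
\end{equation}
Apply Eq.~\eqref{jensen}, and then bound $\mathcal E(s_\partial;\alpha,c)$ by inserting $r=1$ in Eq.~\eqref{edge}. This gives $f_\partial(\alpha)+2\ell(1|c)$, where
\begin{equation}
f_\partial(\alpha)=\sum_\pm\ell\big(1\pm\alpha\eta_\partial\,\big|\,1\pm\eta_\partial\big).
\end{equation}
The constant $c$ cancels, and the boundary contributes at most $f_\partial(\alpha)+\ell(1|u_A)+\ell(1|u_B)$.

\emph{Duality.} Let $f_X(\alpha,u_X)$ be $\ell(1|u_X)$ plus the expression~\eqref{inside}. Set $f_\partial=+\infty$ for $|\alpha|\eta_\partial\ge1$, and $f_X=+\infty$ for $u_X\le0$. We have shown that
\begin{equation}\label{sup}
\Lambda\ge\sup_{\alpha,u_A,u_B}\big[\xi\alpha+\lambda_Au_A+\lambda_Bu_B-f_\partial-f_A-f_B\big].
\end{equation}
The three functions are proper and convex on $\mathbb R^3$, and $(1,1,1)$ is interior to their domains. Under these conditions the Legendre transform of a sum is the infimal convolution of the transforms, and the infimum is attained (Theorem~16.4 of Ref.~\cite{rockafellar}).

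It remains to compute the transforms. The function $f_\partial$ is the Cram\'er rate function of two independent steps with generating function $G_\partial$, so its transform is $2\ln G_\partial$. Likewise, $\mathcal A_X\mathcal E/2$ is the rate function of a Poisson number of steps with mean $c\mathcal A_X$:
\begin{equation}\label{poisson}
\sup_\alpha\Big[\xi\alpha-\frac{\mathcal A_X}2\mathcal E(s_X;\alpha,c)\Big]=c\,\mathcal A_X\big[G_X(\xi)-1\big].
\end{equation}
Finally, $\sup_{u>0}[bu-\ell(1|u)]=-\ln(1-b)$. The transform of $f_X$ is therefore $-\ln[1-\lambda_X-\mathcal A_X(e^{\zeta_X}G_X-1)]$. If $\eta_X=0$, the corresponding function does not depend on $\alpha$, which forces $\xi_X=0$. The right side of Eq.~\eqref{sup} is thus $\Lambda_*$, and Eq.~\eqref{main} is proved.

Equations~\eqref{tangent} and~\eqref{poisson} at $c=1$ give $\mathcal A_X[G_X(\xi)-1]\ge\xi+\xi^2/\Sigma_X$. Equality is reached as $\mathcal A_X\to\infty$, since then $\mathcal A_X\eta_X^2\to\Sigma_X/2$. This justifies Eq.~\eqref{noact}.

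{\bf \emph{Attainment and second order}}---In the reference network, the steady state is uniform within each region. Every state of $X$ has the same rate $1/E(\hat T_X)$ of leaving the region. The fluxes per cycle are $\mathcal A_X(1\pm\eta_X)/6$ on the rings and $(1\pm\eta_\partial)/(2|A||B|)$ on the boundary. They reproduce the prescribed $\mathcal A_X$ and $\Sigma_X$, and give $E(\hat Q)=1$.

The $\hat t_X$ are independent unit exponentials. The two boundary jumps have independent signs with mean $\eta_\partial$. Given $\hat t_X$, the numbers of $\pm$ ring jumps are independent Poisson variables with means $\mathcal A_X\hat t_X(1\pm\eta_X)/2$. All these variables are independent from cycle to cycle. Averaging over them shows that $\Lambda$ equals the braces in Eq.~\eqref{main} at $\xi_X=w_X\xi$. For $\xi\neq0$, the shares can be chosen to realize the minimum.

To second order, at $\zeta_X=0$, the braces in Eq.~\eqref{main} equal
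\begin{equation}
\xi+\lambda_A+\lambda_B+\frac{\xi_\partial^2}{2K}+\frac12\sum_{X=A,B}\Big[\frac{\xi_X^2}{S_X}+(\lambda_X+\xi_X)^2\Big].
\end{equation}
They are smooth and strictly convex in the free $\xi_X$, and their minimizer vanishes at zero fields. The minimizer is therefore of first order in the fields. Since $\Lambda$ has the same linear term, putting $\lambda_X=-v_X\xi$ and letting $\xi\to0$ gives
\begin{multline}\label{thomson}
\var_\infty(\hat q-v_A\hat t_A-v_B\hat t_B)\\
\ge\min_{w}\Big\{\frac{w_\partial^2}{K}+\sum_{X=A,B}\Big[\frac{w_X^2}{S_X}+(w_X-v_X)^2\Big]\Big\}.
\end{multline}
The minimum runs over the shares allowed in (iii), and terms of the form $0/0$ are omitted. The braces are exactly the variance of the reference network with shares $w$. Each square bracket equals $(w_X-\kappa_Xv_X)^2/\kappa_X+(1-\kappa_X)v_X^2$. Minimizing subject to $w_A+w_\partial+w_B=1$ gives Eq.~\eqref{second}.

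{\bf \emph{Proof of the converse}}---Necessity follows from Eq.~\eqref{second} and continuity. For sufficiency, let $C$ satisfy Eq.~\eqref{region} with $C_{tt}\ge1$. We may assume $K,S_B>0$, because an arbitrarily small change of the costs achieves this and only lowers the bound~\eqref{thomson}. Define
\begin{multline}
R(v,w)=C_{qq}-2vC_{qt}+v^2C_{tt}\\
-\frac{(1-w)^2}{K}-\frac{w^2}{S_B}-(w-v)^2 .
\end{multline}
Equation~\eqref{region} says that $\bar R(v)=\max_wR(v,w)\ge0$ for all $v$. The quadratic $\bar R$ has the positive leading coefficient $C_{tt}-1+\kappa_BK/H$, so it has a minimizer $v_*$. Let $w_*$ maximize $R(v_*,w)$. Then $\partial_vR(v_*,w_*)=\bar R'(v_*)=0$. Since $C_{tt}\ge1$, the function $R(v,w_*)$ is convex in $v$. Hence $R(v,w_*)\ge\bar R(v_*)\ge0$ for all $v$.

This means that $C=C^{\rm ref}+P$, where $C^{\rm ref}$ belongs to the reference network with $|A|=1$ and $w_B=w_*$, and $P\succeq0$. The matrix $P$ is a sum of two matrices $\bm\rho\bm\rho^{\mathsf T}$ with $\bm\rho=(\rho_q,\rho_t)$ and $\rho_t\ge0$. By approximation we may take $\rho_t>0$. We now add each of them at vanishing cost.

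Choose units in which $E(\hat T_B)=1$. Attach to the state $A$ a further branch of $B$, disconnected from the rest of $B$ and entered with probability $\epsilon^2$. Build it as in (i)--(iii), with zero boundary bias, ring bias $1/2$, activity $1/\epsilon$ and mean duration $\rho_t/(\sqrt2\epsilon)$. Scale its weights so that its mean current is $\rho_q/(\sqrt2\epsilon)$. Within this branch, the normalized variables satisfy $E(\hat t^2)=E(\hat q\hat t)=2$ and $E(\hat q^2)=2+4\epsilon$.

The fluxes of each branch are multiplied by the probability of entering it. Costs and moments are therefore weighted averages over the branches. The new branch changes $\Sigma_\partial$, $\Sigma_B$, $\mathcal A_B$ and the first moments by $O(\epsilon)$. It changes the second moments by $\bm\rho\bm\rho^{\mathsf T}+O(\epsilon)$. Adding one branch for each $\bm\rho$ and letting $\epsilon\to0$ realizes $C$ at the prescribed costs.

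\end{document}
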